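\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hb}{\hat\beta}
\newcommand{\bs}{\beta^\star}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Error estimation and adaptive tuning for robust regression\\ without Gaussian design or noise moments}
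\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear models with i.i.d.\ noise in the proportional regime $p/n\to\gamma\in(0,1)$. The known estimates of the out-of-sample error of a robust M-estimator require a design that behaves like a Gaussian one, or noise with a finite variance. We remove both requirements. An explicit estimate is proved to be consistent for every design, every noise law, and every estimator whose errors on $m$ held-out observations have a bounded third moment; $m$ may grow arbitrarily slowly. For a large class of non-Gaussian random designs we also recover the whole law of the out-of-sample error and the law of the noise, again with no condition on the latter. As applications, we select an asymptotically best loss in an infinite-dimensional class of convex losses, and we obtain a bootstrap for robust M-estimators that is consistent for almost all coefficients under Cauchy or heavier noise. The proofs compare the data with a resample of the held-out residuals in such a way that the unknown noise cancels.
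\end{abstract}

\noindent\textbf{Keywords:} robust regression, proportional regime, heavy tails, risk estimation, adaptive tuning, bootstrap.

\section{Introduction}

When the number of features is a fixed fraction of the sample size, a robust regression estimate does not converge to the truth. Its error is of constant order and depends on the loss, on the noise and on the geometry of the design \citep{EK13,DM16,EK18}. The analyst rarely knows the last two, so the error has to be read from the data.

We consider the model $y=X\bs+\epsilon$, where $X\in\R^{n\times p}$ and $p/n\to\gamma\in(0,1)$. The entries of $\epsilon$ are i.i.d.\ with a fixed unknown law $F$, and are independent of $X$. Our main example is the M-estimator
\begin{equation}\label{eq:M}
\hb_\rho\in\argmin_{b\in\R^p}\sum_{i=1}^n\rho(y_i-x_i^\top b)
\end{equation}
with a convex Lipschitz loss $\rho$, such as the Huber loss. If the rows $x_i$ are i.i.d.\ and centered with covariance $\Sigma$, the out-of-sample error of an estimator $\hb$ is
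\begin{equation}\label{eq:R}
R=\|\Sigma^{1/2}(\hb-\bs)\|^2 .
\end{equation}

Two ways of estimating $R$ are available. If $F$ has a finite variance, one subtracts an estimate of that variance from a held-out mean squared error. Under heavy tails this amounts to subtracting two infinite quantities. If the design is Gaussian, \citet{BK25} show that
\begin{equation}\label{eq:BK}
p\,\|\psi(y-X\hb_\rho)\|^2\big/\big(\tr[(\partial/\partial y)\psi(y-X\hb_\rho)]\big)^2,\qquad\psi=\rho',
\end{equation}
is consistent, for a class of smooth losses and for noise with a smooth component but possibly no moments. This formula does not survive a change of geometry. For least squares with noise variance $\sigma^2$, it tends to $\sigma^2\gamma/(1-\gamma)$ for every design. The expected error, however, is $\sigma^2\E[h/(1-h)]$, where $h$ is a leverage score \citep{Mou22}, and this is larger as soon as the leverages are not asymptotically equal.

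Robust methods are meant for data that may have both heavy tails and uneven leverages. We ask whether their error can be estimated in that case.

\subsection{Results at a glance}

It can, with no condition on $F$. Set aside $m$ responses, where $m\to\infty$ as slowly as desired, and let $\hb$ be any estimator computed without them. Let $V(z)$ be the optimal value of a robust regression of a vector $z$ on $X$, and let $V_s(z)=\E V(z/L+\sqrt s\,Z)$, with $Z$ standard Gaussian and $L$ a data-driven scale. We evaluate $V_s$ at $y$ and at a bootstrap resample $r^*$ of the clipped held-out residuals, and form
\begin{equation}\label{eq:intro}
\hat R=L^2\,\frac{\int_1^2\{\E^*V_s(r^*)-V_s(y)\}\,ds}{V_2(y)-V_1(y)} .
\end{equation}
Theorem~\ref{th:main} shows that $\hat R$ estimates the variance of the held-out errors $x_i^\top(\hb-\bs)$ up to $O_P(1/L)$, and that $L\to\infty$. It holds for every design matrix and every $F$, provided that these errors have a bounded third moment. For i.i.d.\ rows with bounded kurtosis it gives
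\[
\hat R=R+o_P(1)\qquad\text{whenever }R=O_P(1)
\]
(Corollary~\ref{cor:random}). The rate is polynomial in $m$ if $F$ has a moment of some positive order.

Our second result goes from the variance to the distribution. A held-out residual has law $F*\nu$, where $\nu$ is the law of the error $x_0^\top(\bs-\hb)$ at a new point, and both factors are unknown. Theorem~\ref{th:law} shows that both can be estimated consistently, for every $F$ and every $\gamma<1$. It covers a class of sub-exponential designs that contains all centered log-concave laws and their bounded scale mixtures.

For these designs, Theorem~\ref{th:tuning} gives three applications to \eqref{eq:M} with strictly convex losses. The estimate $\hat R$ is consistent for the error of the fit on the full sample. Minimizing it over an infinite-dimensional class of losses attains the smallest error in the class. Finally, resampling from the estimate of $F$ reproduces the sampling law of all but $o(p)$ coefficients.

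\subsection{Related work}

The closest work is \citet{BK25}, which builds on \citet{Bel23} and \citet{BS22}, and on the asymptotics of \citet{EK13}, \citet{DM16} and \citet{TAH18}. It also tunes the scale of a fixed loss over a compact interval. For Gaussian designs, \eqref{eq:BK} is simpler than \eqref{eq:intro} and needs no held-out data. Universality theorems, such as those of \citet{HS23} and \citet{TB26}, carry Gaussian conclusions over to designs built from independent entries. They cannot cover designs for which the Gaussian formula is false.

Cross-validation and its approximations \citep{RM20} estimate a prediction loss that mixes the error with the noise. Separating the two is the subject of \citet{Dic14}, \citet{VG18} and \citet{KV18}. These papers allow $p>n$, but they need moments of the noise and structure in the design.

Residuals do not estimate the noise law when $p/n\not\to0$, and the residual bootstrap fails \citep{BF83,Mam96}. \citet{EP18} document this failure for robust M-estimators. They propose deconvolving the leave-one-out residuals, a correction that relies on the error being Gaussian. \citet{LM26} study a diffusion-based bootstrap for least squares, and \citet{LBE18} prove asymptotic normality of M-estimators for certain fixed designs. Separating the factors of a convolution from repeated measurements is a classical problem \citep{Kot67,AB12}, usually treated with independent groups of fixed size and a condition on the zeros of the characteristic functions. To our knowledge, no earlier result estimates $R$, $\nu$ or $F$ in the proportional regime for general designs and noise without moments.

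\subsection{Cancelling the noise}

Modulo the column span of $X$, the response $y$ is an i.i.d.\ sample from $F$. The resample $r^*$ is approximately an i.i.d.\ sample from $F*\nu$. The tails of $F$ may affect $V$ far more than $\nu$ does, but they affect both samples equally. We extract the difference in two steps.
\begin{enumerate}
\item[(I)] After Gaussian noise of scale $L$ is added, convolving with $\nu$ has the same effect on $V$ as adding $R$ to the variance of that noise, up to $O(L^{-3})$.
\item[(II)] The derivative of $V$ with respect to this variance cannot be controlled for an arbitrary design. Integrating over $s$ replaces it with the observable difference in the denominator of \eqref{eq:intro}.
\end{enumerate}
To recover all of $\nu$, we prove a cancellation theorem (Theorem~\ref{th:cancel}). If the design cannot distinguish $F*\mu$ from $F*\nu$, then $\mu$ can be exchanged for $\nu$ many times in the presence of a single copy of $F$. At a large scale the effect of the exchanges accumulates, while that copy of $F$ becomes negligible.

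Several ingredients are borrowed. Adding known noise to learn about unknown noise is the idea of SIMEX \citep{CS94}, and step (I) is Lindeberg's replacement method \citep{Cha06}. Averaging over a perturbation, as in (II), is a familiar device in the study of disordered systems. Repeated use of one auxiliary summand is the standard link between catalytic and asymptotic comparison of laws \citep{AN09}. We also use the minimum distance construction of \citet{Yat85}, and power sums of the residual projection, which appear in \citet{MP87}.

\subsection{Organization}

Section~\ref{sec:R} treats the out-of-sample error and Section~\ref{sec:law} the laws $\nu$ and $F$. Section~\ref{sec:tuning} is devoted to tuning and the bootstrap. Section~\ref{sec:outline} states the main intermediate results, and the appendix contains all proofs. The paper is theoretical and reports no simulations.

\subsection{Notation}

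We write $\|\cdot\|$ for the Euclidean norm and $\|b\|_\Sigma=\|\Sigma^{1/2}b\|$. For $z\in\R^n$, let $|z|_k=(n^{-1}\sum_i|z_i|^k)^{1/k}$. Scalar functions act componentwise on vectors. Let $\X\subset\R^n$ be the span of $\one=(1,\dots,1)^\top$ and the columns of $X$. Let $P$ be the orthogonal projection onto $\X^\perp$, with rank $q\ge n-p-1$. For $S\subset[n]$, let $P_S$ project onto the orthogonal complement of $\X+\mathrm{span}\{e_i:i\in S\}$.

For a law $G$ on $\R$, $\varphi_G$ is its characteristic function, and $\E_G$ is the expectation over a vector with i.i.d.\ entries of law $G$, with $X$ held fixed. We use the Wasserstein distances $W_1$ and $W_2$, the L\'evy distance $d_{\mathrm L}$, and $W_0(G,G')=\inf\E\min(1,|\zeta-\zeta'|)$, the infimum being over couplings. The last two metrize weak convergence. For a random $L$, the notation $U=O_P(L^{-k})$ means that $L^kU$ is bounded in probability.

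\section{Estimation of the out-of-sample error}\label{sec:R}

In this section $X$ is deterministic, or random and independent of $\epsilon$. Write
\[
u=X(\bs-\hb),\qquad r=y-X\hb=\epsilon+u .
\]

\begin{assumption}\label{as:hold}
The set $I\subset[n]$ is deterministic and $m=|I|\to\infty$. The estimator $\hb$ is a measurable function of $X$ and $(y_i)_{i\notin I}$, and $m^{-1}\sum_{i\in I}|u_i|^3=O_P(1)$.
\end{assumption}

The target is the variance of the held-out errors,
\[
R_I=\frac1m\sum_{i\in I}(u_i-\bar u)^2,\qquad \bar u=\frac1m\sum_{i\in I}u_i .
\]
We center because a common shift of the errors is confounded with the location of $F$ when the model has an intercept.

Let $M=m^{1/4}$ and $T(t)=\max(-M,\min(t,M))$. Let $\hat\eta$ be the fraction of $i\in I$ with $|r_i|>M/4$. Define $L\in\{1,2,4,\dots\}$ as the largest power of two such that
\begin{equation}\label{eq:L}
L\le\min(m^{1/8},\hat\eta^{-1/4}).
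\end{equation}
Given an auxiliary loss $\varrho$, which need not be related to $\hb$, and $Z\sim N(0,I_n)$, set
\[
V(z)=\inf_{v\in\X}\frac1n\sum_{i=1}^n\varrho(z_i-v_i),\qquad V_s(z)=\E_ZV\big(z/L+\sqrt s\,Z\big).
\]
We use two versions:
\begin{align*}
&\text{capped version:}&&\varrho(t)=\min(t^2/4,1),&&y^\circ=y;\\
&\text{LAD version:}&&\varrho(t)=|t|,&&y^\circ=X\hb+T(r).
\end{align*}
Let $r^*\in\R^n$ consist of $n$ independent draws from $\{T(r_i):i\in I\}$, and let $\E^*$ be the expectation over these draws. The estimate is
\begin{equation}\label{eq:Rhat}
\hat R=\frac{\hat N}{\hat D},\qquad
\hat N=L^2\int_1^2\{\E^*V_s(r^*)-V_s(y^\circ)\}\,ds,\qquad
\hat D=V_2(y^\circ)-V_1(y^\circ).
\end{equation}
We call $X$ \emph{$\kappa$-spread}, for $\kappa\in(0,1]$, if $|v|_1\ge\kappa|v|_2$ for all $v\in\X$. This is the property of random subspaces discovered by \citet{Kas77}. In Theorem~\ref{th:main} it concerns only the LAD version.

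\begin{theorem}\label{th:main}
Let $p/n\to\gamma\in(0,1)$, let $X$ and $F$ be arbitrary, and let Assumption~\ref{as:hold} hold. Then $L\to\infty$ in probability, and the capped version satisfies
\begin{equation}\label{eq:main}
\hat R=R_I+O_P(1/L).
\end{equation}
The LAD version satisfies \eqref{eq:main} if, in addition, $|u|_2=O_P(1)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\E|\epsilon_1|<\infty$;
\item[(b)] for a fixed $\kappa>0$, $X$ is $\kappa$-spread with probability tending to one.
\end{enumerate}
If $\PP(|\epsilon_1|>t)=O(t^{-\alpha})$ for some $\alpha>0$, then $1/L=O_P(m^{-\min(\alpha,2)/16})$.
\end{theorem}

The proof is in Appendix~\ref{app:A}. For random rows, $R_I$ is close to $R$.

\begin{corollary}\label{cor:random}
Let the rows be i.i.d.\ and centered with covariance $\Sigma$, and suppose that $\E(x_1^\top b)^4\le K\|b\|_\Sigma^4$ for all $b$, with $K$ fixed. Let $\hb$ be any function of $(x_i,y_i)_{i\notin I}$ with $R=O_P(1)$, where $m\to\infty$. Then, for every $F$, the capped version satisfies $\hat R=R+O_P(1/L)$. So does the LAD version, under the additional conditions of Theorem~\ref{th:main}.
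\end{corollary}

\begin{remark}[Computation]
The expectations in \eqref{eq:Rhat} can be replaced by a single draw of $(Z,r^*)$. By the Efron--Stein inequality, this perturbs $\hat N/L^2$ and $\hat D$ with conditional standard deviation $O(M/(L\sqrt n)+n^{-1/2})=O(L^{-3})$. The integral can be replaced by a Riemann sum with $L^3$ nodes, at a cost of the same order. The LAD version therefore requires $O(m^{3/8})$ linear programs. We know no polynomial-time algorithm for the capped version, and we do not claim that the rate in \eqref{eq:main} is optimal.
\end{remark}

\begin{remark}[Scope]
The proof allows any vector of predictions in place of $X\hb$, so the fitted predictor may be nonlinear. The theorem fails for $p=n$. Indeed, take $X=I_n$ and $\hb=0$. The data have the same law when $F=N(0,1)$ and $\bs=0$ as when $F=\delta_0$ and $\bs\sim N(0,I_n)$. Yet $R_I=0$ in the first case and $R_I\to1$ in the second.
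\end{remark}

\section{Estimation of the error law and of the noise law}\label{sec:law}

We now take the rows to be random.

\begin{assumption}\label{as:design}
The rows are i.i.d.\ and centered with invertible covariance $\Sigma$. There are constants $K>0$ and $\kappa\in(0,1]$ such that:
\begin{enumerate}
\item[(a)] $\E\exp(|x_1^\top b|/K)\le2$ whenever $\|b\|_\Sigma\le1$;
\item[(b)] with probability tending to one, for all $a\in\R$ and $b\in\R^p$,
\[
\kappa(|a|+\|b\|_\Sigma)\le|a\one+Xb|_1\le|a\one+Xb|_2\le\kappa^{-1}(|a|+\|b\|_\Sigma).
\]
\end{enumerate}
\end{assumption}

On the event in (b), $X$ is $\kappa^2$-spread. The next result gives examples, including designs with uneven leverages, and shows that the usual robust estimators have bounded error.

\begin{proposition}\label{prop:examples}
Let $p/n\to\gamma\in(0,1)$.
\begin{enumerate}
\item[(i)] Assumption~\ref{as:design} holds for i.i.d.\ rows $x_i=\lambda_iw_i$, where $w_i$ is centered and log-concave with invertible covariance, and $\lambda_i$ is independent of $w_i$ with values in a fixed compact subset of $(0,\infty)$.
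\item[(ii)] Let Assumption~\ref{as:design} hold and $m=o(n)$. Let $\rho$ be convex and Lipschitz with unique minimizer $0$. For every $F$, the M-estimator fitted on the rows outside $I$ has $R=O_P(1)$ and $|u|_2=O_P(1)$.
\end{enumerate}
\end{proposition}

Thus both versions of $\hat R$ apply to Huber and least absolute deviation regression under these designs, whatever the noise.

Let $\hb$ be a function of $(x_i,y_i)_{i\notin I}$, and let $\nu$ be the conditional law of $x_0^\top(\bs-\hb)$ given those observations, where $x_0$ is a new row. We estimate $(F,\nu)$ by a pair that explains both the responses and the held-out residuals. To measure the fit to the responses, define
\begin{equation}\label{eq:dn}
\Delta(z,z')=\inf_{v\in\X}\frac1n\sum_{i=1}^n\min(1,|z_i-z_i'-v_i|),\qquad
d_n(G,G')=\sup_f\,(\E_Gf-\E_{G'}f),
\end{equation}
where the supremum is over functions $f$ that are $1$-Lipschitz for the pseudometric $\Delta$.

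Let $\cD=\{G_1,G_2,\dots\}$ list the finitely supported laws with rational atoms and weights. For $j,k\le n$, let $f_{jk}$ attain the supremum that defines $d_n(G_j,G_k)$. Such a function is obtained from a finite linear program followed by a Lipschitz extension, and it depends only on $X$. Let $\hat H$ be the empirical law of $(r_i)_{i\in I}$. A pair $(G,\mu)\in\cD^2$ is \emph{feasible} if $\mu$ is centered and
\begin{equation}\label{eq:feasible}
\max_{j,k\le n}|\E_Gf_{jk}-f_{jk}(y)|\le n^{-1/4},\qquad d_{\mathrm L}(G*\mu,\hat H)\le m^{-1/4}.
\end{equation}
Let $B(\mu)$ be the smallest positive integer $B$ with $\int e^{|t|/B}\mu(dt)<2$. We define $(\hat F,\hat\nu)$ as a feasible pair with the smallest $B(\mu)$, breaking ties by the enumeration. If no pair is feasible, we take $(\delta_0,\delta_0)$.

\begin{theorem}\label{th:law}
Let $p/n\to\gamma\in(0,1)$ and $m\to\infty$. Let Assumption~\ref{as:design} hold and $R=O_P(1)$. Then, for every law $F$,
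\[
W_0(\hat F,F)=o_P(1)\qquad\text{and}\qquad W_2(\hat\nu,\nu)=o_P(1).
\]
If $x_1$ and $-x_1$ have the same law and $\mu$ is restricted to symmetric laws, Assumption~\ref{as:design}(b) can be dropped.
\end{theorem}

The proof is in Appendix~\ref{app:B}. The noise may be discrete, asymmetric or without moments, and $\varphi_F$ may vanish on intervals. The construction uses neither $\Sigma$ nor the constants in Assumption~\ref{as:design}. It establishes what can be learned from the data; it is not an efficient algorithm, and we obtain no rate for it.

Theorem~\ref{th:law} yields confidence intervals for the regression function at a new point. Let $\hat q_-$ and $\hat q_+$ be the quantiles of $\hat\nu$ of orders $\alpha/2$ and $1-\alpha/2$, and fix $\delta>0$. Given the data, the interval $x_0^\top\hb+[\hat q_--\delta,\hat q_++\delta]$ contains $x_0^\top\bs$ with probability at least $1-\alpha-o_P(1)$.

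\section{Adaptive tuning and bootstrap}\label{sec:tuning}

Fix a strictly convex, $1$-Lipschitz function $\rho_0\ge0$ with $\rho_0(0)=0$. Let
\[
\cC=\{\rho:\ \rho\text{ is $1$-Lipschitz},\ \rho(0)=0,\ \rho-\rho_0\text{ is convex and nonnegative}\}.
\]
For instance, take $\rho_0(t)=a(\sqrt{1+t^2}-1)$ with a small $a>0$. Then $\cC$ contains $(1-a)\rho_1+\rho_0$ for every convex $1$-Lipschitz loss $\rho_1\ge0$ with $\rho_1(0)=0$. The class $\cC$ is compact for locally uniform convergence. Fix a dense sequence $(\rho^{(j)})_{j\ge1}$ in it.

For $\rho\in\cC$, let $R(\rho)$ be the error \eqref{eq:R} of the estimator \eqref{eq:M} fitted on \emph{all} $n$ observations. Let $\hat R(\rho)$ be either version of \eqref{eq:Rhat}, computed from the fit that omits the rows in $I$. Let $\hat F$ be the estimate of Section~\ref{sec:law}, computed from one such fit.

\begin{theorem}\label{th:tuning}
Let $p/n\to\gamma\in(0,1)$, $m\to\infty$ and $m=o(n)$. Let Assumption~\ref{as:design} hold, and let $F$ be arbitrary.
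\begin{enumerate}
\item[(i)] For every $\rho\in\cC$, $\hat R(\rho)=R(\rho)+o_P(1)$.
\item[(ii)] If $N_n\to\infty$ slowly enough, a minimizer $\hat\rho$ of $\hat R$ over $\{\rho^{(1)},\dots,\rho^{(N_n)}\}$ satisfies
\[
R(\hat\rho)=\inf_{\rho\in\cC}R(\rho)+o_P(1).
\]
\item[(iii)] Suppose that the eigenvalues of $\Sigma$ are bounded away from zero, and fix $\rho\in\cC$. Let $\hb^*$ be the M-estimator computed from the responses $X\hb_\rho+\epsilon^*$, where $\epsilon^*$ has i.i.d.\ entries of law $\hat F$. Let $\hat Q_j$ be the law of $\sqrt n(\hb^*-\hb_\rho)_j$ given the data, and let $Q_j$ be the law of $\sqrt n(\hb_\rho-\bs)_j$ given $X$. Then
\[
\frac1p\sum_{j=1}^pW_0(\hat Q_j,Q_j)=o_P(1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:C}. The admissible growth of $N_n$ may depend on $F$, on $m$ and on the design. Part (iii) makes no normal approximation, and it includes any bias of the estimator.

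Strict convexity is used only to show that small changes to the data or the loss have a small effect on the fit. For the Huber loss itself, Corollary~\ref{cor:random} applies to the fit that omits $I$. In the Gaussian setting of \citet{BK25}, that fit and the full fit have the same limiting error, so (i) holds there as well.

\section{Outline of the proof}\label{sec:outline}

\subsection{The numerator and the denominator}

Theorem~\ref{th:main} combines two statements. The first follows steps (I) and (II). It uses only that $V$ is Lipschitz in each coordinate and invariant under translation by $\X$.

\begin{proposition}\label{prop:num}
Let Assumption~\ref{as:hold} hold. For the LAD version, assume also that $|u|_2=O_P(1)$. Then $L\to\infty$ in probability and $\hat N=R_I\hat D+O_P(1/L)$.
\end{proposition}

The second is where $\gamma<1$ enters. After division by $L$, the noise is small except on a vanishing fraction of the rows. Since $V$ is robust, $\hat D$ is close to its value for pure Gaussian noise.

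\begin{proposition}\label{prop:den}
Under the conditions of Theorem~\ref{th:main}, there is $c(\gamma)>0$ such that $\hat D\ge c(\gamma)$ with probability tending to one.
\end{proposition}

\subsection{A cancellation theorem}

Fix a deterministic sequence of designs, and write $G\sim G'$ if $d_n(G,G')\to0$. Let $G_{/L}$ denote the law of $\zeta/L$ when $\zeta$ has law $G$. It follows directly from \eqref{eq:dn} that $d_n$ is a pseudometric and that, for every law $H$ and every $L\ge1$,
\begin{equation}\label{eq:props}
\begin{gathered}
d_n(G,G')\le W_0(G,G'),\qquad d_n(G*H,G'*H)\le d_n(G,G'),\\
d_n(G_{/L},G'_{/L})\le d_n(G,G').
\end{gathered}
\end{equation}
Suppose that a pair $(G,\mu)$ explains the data as well as $(F,\nu)$ does. Then $G\sim F$ and $G*\mu=F*\nu$, so $F*\mu\sim F*\nu$. The next theorem removes $F$ from this relation.

\begin{theorem}\label{th:cancel}
Let $F$ be any law, and let $\mu\ne\nu$ be centered laws with a finite exponential moment of $|t|$. Let $k\ge2$ be the first order at which their cumulants differ. If $F*\mu\sim F*\nu$, then $n^{-1}\sum_{i,j}P_{ij}^k\to0$.
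\end{theorem}

For the designs in Theorem~\ref{th:law}, this conclusion is impossible.

\begin{lemma}\label{lm:power}
For every design and every even $k\ge2$, we have $n^{-1}\sum_{i,j}P_{ij}^k\ge(q/n)^k$. For every $\kappa$-spread design and every $k\ge3$,
\[
\frac1n\sum_{i,j}P_{ij}^k\ge\frac{\kappa^2}8\Big(\frac qn\Big)^{2k-2}-\frac1{4n}.
\]
\end{lemma}

\subsection{Back to the full-sample M-estimator}

For $z\in\R^n$ and $J\subset[n]$, let $h(\rho,z,J)$ minimize $b\mapsto\sum_{i\in J}\rho(z_i-x_i^\top b)$. Then $\hb_\rho-\bs=h(\rho,\epsilon,[n])$. Each part of Theorem~\ref{th:tuning} perturbs one of the three arguments.

\begin{lemma}\label{lm:stable}
Let Assumption~\ref{as:design}(b) hold. Suppose that $n-|J|=o(n)$ and that the random vector $z$ satisfies $n^{-1}\sum_i\min(1,|z_i-\epsilon_i|)=o_P(1)$. Let $\rho,\tilde\rho\in\cC$ be possibly random and depend on $n$, with $\sup_{|t|\le A}|\rho(t)-\tilde\rho(t)|=o_P(1)$ for every $A$. Then
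\[
\|h(\rho,\epsilon,[n])\|_\Sigma=O_P(1),\qquad\|h(\tilde\rho,z,J)-h(\rho,\epsilon,[n])\|_\Sigma=o_P(1).
\]
\end{lemma}

\appendix
\section*{SUPPLEMENT}

\section{Proof of Theorem~\ref{th:main}}\label{app:A}

Both auxiliary losses are $1$-Lipschitz, so
\begin{equation}\label{eq:V}
V(z+v)=V(z)\quad(v\in\X),\qquad|V(z)-V(z')|\le|z-z'|_1 .
\end{equation}
The capped loss takes values in $[0,1]$, so in that version we also have
\begin{equation}\label{eq:Vcap}
|V(z)-V(z')|\le\frac1n\sum_i\min(1,|z_i-z_i'|).
\end{equation}
Write $\xi=T(\epsilon)$, and let $F_M$ be the law of $\xi_1$. Set $Q=m^{-1}\sum_{i\in I}u_i^2$, which is $O_P(1)$. For $l\ge1$ and a law $G$ with a finite mean, define
\[
V_{l,s}(z)=\E_ZV(z/l+\sqrt s\,Z),\qquad\Phi_{l,s}(G)=\E_GV_{l,s}.
\]
Thus $V_s=V_{L,s}$. We use repeatedly that $L^2\le M$, $L^4\le m^{1/2}$ and $L^4\hat\eta\le1$, by \eqref{eq:L}.

\subsection{Proof of Proposition~\ref{prop:num}}

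\emph{Step 1: the scale.} By Markov's inequality for the $u_i$,
\begin{equation}\label{eq:eta}
\hat\eta\le\frac1m\#\{i\in I:|\epsilon_i|>M/8\}+\frac{64Q}{M^2}=o_P(1).
\end{equation}
Hence $L\to\infty$ in probability. Let $\pi_I$ and $\pi_n$ be the fractions of indices in $I$ and in $[n]$ for which $|\epsilon_i|>M/2$. Both equal $\PP(|\epsilon_1|>M/2)+O_P(m^{-1/2})$. Moreover $\pi_I\le\hat\eta+16Q/M^2$. Therefore
\begin{equation}\label{eq:pi}
\pi_I+\pi_n=O_P(L^{-4}).
\end{equation}

\emph{Step 2: clipping.} Let $d_i=|T(r_i)-u_i-\xi_i|$. The number $T(\epsilon_i+u_i)-T(\epsilon_i)$ lies between $0$ and $u_i$, so $d_i\le|u_i|$. Also $d_i=0$ if $|\epsilon_i|$ and $|u_i|$ are both at most $M/2$. By the Cauchy--Schwarz inequality and \eqref{eq:pi},
\begin{equation}\label{eq:d}
\frac1m\sum_{i\in I}d_i\le\sqrt{Q\pi_I}+\frac{2Q}M=O_P(L^{-2}).
\end{equation}
In the LAD version, the same argument on $[n]$ gives $|d|_1=O_P(L^{-2})$. Since $y^\circ-X\bs=T(r)-u$, \eqref{eq:V} yields $|V_s(y^\circ)-V_s(\xi)|\le|d|_1/L$. In the capped version, $y^\circ-X\bs=\epsilon$, and \eqref{eq:Vcap} yields $|V_s(y^\circ)-V_s(\xi)|\le\pi_n$. In both cases,
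\begin{equation}\label{eq:clip}
\sup_s|V_s(y^\circ)-V_s(\xi)|=O_P(L^{-3}).
\end{equation}

\emph{Step 3: concentration.} Let $\omega$ be $\delta_1$, $\delta_2$ or the uniform law on $[1,2]$. Put
\[
U_l=\int\{V_{l,s}(\xi)-\Phi_{l,s}(F_M)\}\,\omega(ds).
\]
Given $X$, this variable is centered, and changing one $\xi_i$ changes it by at most $2M/(nl)$. Its variance is therefore at most $M^2/(nl^2)$. Summing over the powers of two $l\le m^{1/8}$,
\[
\E\max_l\,l^3|U_l|\le\frac M{\sqrt n}\sum_ll^2\le\frac43\sqrt{\frac mn}\le\frac43 .
\]
Together with \eqref{eq:clip}, this gives, for each of the three choices of $\omega$,
\begin{equation}\label{eq:real}
\int V_s(y^\circ)\,\omega(ds)=\int\Phi_{L,s}(F_M)\,\omega(ds)+O_P(L^{-3}).
\end{equation}

\emph{Step 4: the resample.} Let $\hat G$, $\tilde G$ and $\nu_I$ be the empirical laws over $i\in I$ of $T(r_i)$, $\xi_i+u_i$ and $u_i$, respectively. By \eqref{eq:d}, $W_1(\hat G,\tilde G)=O_P(L^{-2})$.

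Condition on $X$ and $(\epsilon_i)_{i\notin I}$. This fixes $u$, while $(\xi_i)_{i\in I}$ remains i.i.d.\ with law $F_M$. The distribution function of $\tilde G$ at $t$ is unbiased for that of $F_M*\nu_I$. Its variance is at most $g(t)/m$, where $g(t)=\nu_I([t-M,t+M])$, because the $i$-th indicator is constant unless $|t-u_i|\le M$. The distance $W_1$ is the $L^1$ distance between distribution functions. So the conditional expectation of $W_1(\tilde G,F_M*\nu_I)$ is at most
\[
\frac1{\sqrt m}\int\sqrt{g}\le\frac1{\sqrt m}\Big(\int\frac{dt}{M^2+t^2}\int(M^2+t^2)g(t)\,dt\Big)^{1/2}
=\Big(\frac{2\pi(4M^2/3+Q)}m\Big)^{1/2}.
\]
This is $O_P(m^{-1/4})$, hence $W_1(\hat G,F_M*\nu_I)=O_P(L^{-2})$. By \eqref{eq:V}, $\Phi_{L,s}$ is $(1/L)$-Lipschitz for $W_1$. Since $\E^*V_s(r^*)=\Phi_{L,s}(\hat G)$, we obtain
\begin{equation}\label{eq:boot}
\sup_s|\E^*V_s(r^*)-\Phi_{L,s}(F_M*\nu_I)|=O_P(L^{-3}).
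\end{equation}

\emph{Step 5: Lindeberg replacement.} Because $\one\in\X$, centering $\nu_I$ does not change $\Phi_{L,s}(F_M*\nu_I)$. The centered law has variance $R_I$ and third absolute moment $m_3=O_P(1)$.

For $s\ge1$, consider $z\mapsto\E V(z+\sqrt sZ)$ as a function of one coordinate. It is an average of Gaussian smoothings of $(1/n)$-Lipschitz functions. Its third derivative is therefore bounded by $\E|Z_1^2-1|/(ns)\le1/n$. Replace the $n$ centered draws from $\nu_I$, one at a time, by independent $N(0,R_I)$ variables. The first two moments agree, so Taylor's formula gives, with $\delta=R_I/L^2$,
\begin{equation}\label{eq:lind}
\sup_{s\ge1}|\Phi_{L,s}(F_M*\nu_I)-\Phi_{L,s+\delta}(F_M)|\le\frac{m_3+2R_I^{3/2}}{6L^3}.
\end{equation}

\emph{Step 6: integration.} Write $\phi(s)=\Phi_{L,s}(F_M)$. By \eqref{eq:V}, $|\phi(s)-\phi(s')|\le|\sqrt s-\sqrt{s'}|$, so $\phi$ is $\frac12$-Lipschitz on $[1,\infty)$. Hence
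\[
\int_1^2\{\phi(s+\delta)-\phi(s)\}\,ds=\int_0^\delta\{\phi(2+t)-\phi(1+t)\}\,dt=\delta\{\phi(2)-\phi(1)\}+O(\delta^2).
\]
By \eqref{eq:real}, \eqref{eq:boot} and \eqref{eq:lind}, the left-hand side is $\hat N/L^2+O_P(L^{-3})$. By \eqref{eq:real}, $\phi(2)-\phi(1)=\hat D+O_P(L^{-3})$. Multiplying by $L^2$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:den}}

Let $D_0=\E_Z[V(\sqrt2Z)-V(Z)]$. We show that $D_0$ is bounded below uniformly over designs, and then that $\hat D=D_0+o_P(1)$.

\emph{Lower bound on $D_0$.} For the capped loss,
\[
nV(z)=\min_{S\subset[n]}\{\tfrac14\|P_Sz\|^2+|S|\}.
\]
Let $S$ be optimal for $z=\sqrt2Z$. Using the same set for $z=Z$ gives
\[
n\{V(\sqrt2Z)-V(Z)\}\ge\tfrac14\|P_SZ\|^2\ge0 .
\]
Comparison with the empty set gives $|S|\le\frac12\|PZ\|^2$, which is at most $3q/4$ with probability tending to one. In that case $P_S$ has rank at least $q/4$.

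Recall that $\PP(\chi^2_k\le xk)\le(ex)^{k/2}$ for $x\in(0,1)$. So for $c<1/(4e)$, the probability that some $P_S$ of rank at least $q/4$ has $\|P_SZ\|^2\le cq$ is at most $2^n(4ec)^{q/8}$. Since $\liminf q/n\ge1-\gamma$, this tends to zero for a small enough $c$ depending on $\gamma$. Thus $D_0\ge c_1(\gamma)>0$ for all large $n$.

For the LAD loss, homogeneity gives $D_0=(\sqrt2-1)\E V(Z)$. The capped loss at $\sqrt2t$ is at most $\sqrt2|t|$. Hence $\E V(Z)\ge c_1(\gamma)/\sqrt2$.

\emph{Comparison of $\hat D$ and $D_0$.} By \eqref{eq:clip}, we may replace $y^\circ$ by $\xi$. In the capped version, \eqref{eq:Vcap} gives
\[
|V_s(\xi)-\E V(\sqrt sZ)|\le\frac1n\sum_i\min(1,|\epsilon_i|/L).
\]
The right-hand side decreases in $L$, and $L\to\infty$, so it is $o_P(1)$ by the law of large numbers. In the LAD version under (a), the same difference is at most $|\epsilon|_1/L=o_P(1)$.

It remains to treat the LAD version under (b). Fix $\delta>0$ and let $S=\{i:|\epsilon_i|>\delta L\}$, so that $\theta=2\kappa^{-1}\sqrt{|S|/n}=o_P(1)$. Let $\zeta$ equal $\xi/L$ on $S$ and $0$ elsewhere. Replacing $\xi/L$ by $\zeta$ changes $V$ by at most $\delta$. For $z\in\R^n$ and $v\in\X$,
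\begin{align*}
\big|\,|\zeta+z-v|_1-|\zeta|_1-|z-v|_1\big|&\le\frac2n\sum_{i\in S}|z_i-v_i|\le2\sqrt{|S|/n}\,(|z|_2+|v|_2)\\
&\le\theta\,(|z-v|_1+2|z|_2).
\end{align*}
The last step uses $\kappa|v|_2\le|v|_1\le|z-v|_1+|z|_2$. When $\theta\le1$, we take the infimum over $v$ and use $V(z)\le|z|_2$ to obtain
\[
\big|V(\zeta+z)-|\zeta|_1-V(z)\big|\le3\theta|z|_2 .
\]
Apply this with $z=Z$ and $z=\sqrt2Z$. The term $|\zeta|_1$ cancels in the difference, so $|\hat D-D_0|\le2\delta+o_P(1)$. Since $\delta$ is arbitrary, the proof is complete. \qed

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:random}}

Propositions~\ref{prop:num} and \ref{prop:den} give \eqref{eq:main}. Under the tail condition, \eqref{eq:eta} gives $\hat\eta=O_P(m^{-\alpha/4}+m^{-1/2})$. The stated rate follows from $1/L\le2\max(m^{-1/8},\hat\eta^{1/4})$.

For the corollary, condition on the observations outside $I$. The $u_i$, $i\in I$, are then i.i.d.\ and centered, with variance $R$ and fourth moment at most $KR^2$. Hence Assumption~\ref{as:hold} holds, and $R_I=R+O_P(m^{-1/2})$. \qed

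\section{Proof of Theorem~\ref{th:law}}\label{app:B}

We begin with two lemmas. The first provides a law whose characteristic function can be perturbed freely.

\begin{lemma}\label{lm:band}
There are a symmetric law $A$ with finite variance and a number $\delta_*>0$ with the following properties. The function $\varphi_A$ vanishes outside $[-1,1]$. If $g\in C^4([-2,2])$ satisfies $g(0)=1$, $g(-t)=\overline{g(t)}$ and $\|g-1\|_{C^4}\le\delta_*$, then $\varphi_Ag$ is the characteristic function of a law with finite variance.
\end{lemma}

\begin{proof}
Let $w(x)=(1+x^2)^{-2}$ and $j(x)=(\sin(x/4)/x)^4$. The Fourier transform of $j$ vanishes outside $[-1,1]$, and $j\le Cw$. Let $A$ have density $a$ proportional to $j*w$. Since $w*w\le Cw$ and $w(x-y)\ge w(x)w(y)/4$, we have $cw\le a\le Cw$ for constants $c,C>0$. In particular, $A$ has a finite variance.

Let $\chi$ be a smooth even function that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Then $(g-1)\chi$ is the Fourier transform of a real function $h$. Four integrations by parts give $|h|\le C\delta_*w$. Hence $|a*h|\le a$ if $\delta_*$ is small. The function $a+a*h$ lies between $0$ and $2a$, and its Fourier transform is $\varphi_Ag$, which equals $1$ at the origin.
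\end{proof}

The second shows that, for laws with finite variance, the relation $\sim$ controls the least squares residuals.

\begin{lemma}\label{lm:resid}
Let $A\sim A'$ be centered laws with finite variance. There are couplings of vectors $\zeta,\zeta'\in\R^n$, with i.i.d.\ entries of laws $A$ and $A'$, such that $|P(\zeta-\zeta')|_2=o_P(1)$.
\end{lemma}

\begin{proof}
The cost $\Delta$ is a bounded continuous pseudometric. By Kantorovich duality \citep[Theorem~5.10]{Vil09}, $d_n(A,A')$ is the minimum of $\E\Delta(\zeta,\zeta')$ over couplings. Take optimal couplings. There is $\delta_n\to0$ such that $\Delta(\zeta,\zeta')<\delta_n^2$ with probability tending to one. On this event there is $v\in\X$ with $|\zeta_i-\zeta_i'-v_i|\le\delta_n$ outside a set $S$ of size at most $\delta_nn$. Consequently $|P_S(\zeta-\zeta')|_2\le\delta_n$.

The matrix $P-P_S$ is an orthogonal projection of rank at most $|S|$. It therefore suffices to prove that
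\begin{equation}\label{eq:sparse}
\max_{|S|\le\delta_nn}|(P-P_S)\zeta|_2=o_P(1),
\end{equation}
and the same for $\zeta'$. Given $\delta>0$, write $\zeta=\zeta^{(1)}+\zeta^{(2)}$. Here $\zeta^{(1)}$ has i.i.d.\ centered entries bounded by a constant $C_\delta$, and $\E|\zeta^{(2)}|_2^2\le\delta$. Choose a $\frac12$-net of the unit sphere of each range of $P-P_S$. These nets have $e^{o(n)}$ points in total. For a unit vector $w$ and fixed $t>0$, Hoeffding's inequality gives $\PP(w^\top\zeta^{(1)}>t\sqrt n)\le\exp(-nt^2/(2C_\delta^2))$. A union bound proves \eqref{eq:sparse} for $\zeta^{(1)}$. The contribution of $\zeta^{(2)}$ is at most $|\zeta^{(2)}|_2$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cancel}}

The function $\ell=\log\varphi_\nu-\log\varphi_\mu$ is analytic near the origin, and $\ell(t)=c(\ii t)^k+O(t^{k+1})$ with a real $c\ne0$. As the deterministic scale $L$ tends to infinity,
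\[
L^k\ell(t/L)\to c(\ii t)^k\quad\text{and}\quad\varphi_\mu(t/L)\to1\qquad\text{in }C^4([-2,2]).
\]
Let $A$ be as in Lemma~\ref{lm:band}. Fix a small $\tau>0$ and set $N=\lfloor\tau L^k\rfloor$. For all large $L$, that lemma provides laws $A_j$ and $B_j$ for $0\le j\le N$, and a law $A'$, with
\[
\varphi_{A_j}(t)=\varphi_A(t)e^{j\ell(t/L)},\qquad
\varphi_{B_j}(t)=\frac{\varphi_{A_j}(t)}{\varphi_\mu(t/L)},\qquad
\varphi_{A'}(t)=\varphi_A(t)e^{\tau c(\ii t)^k}
\]
on $[-1,1]$. These characteristic functions vanish elsewhere. By construction $A_0=A$, and for $j<N$,
\[
B_j*\mu_{/L}=A_j,\qquad B_j*\nu_{/L}=A_{j+1}.
\]

Rescale the relation $F*\mu\sim F*\nu$ by $L$ and convolve it with $B_j$. By \eqref{eq:props}, this gives $F_{/L}*A_j\sim F_{/L}*A_{j+1}$. For fixed $L$ there are finitely many steps, so
\[
F_{/L}*A\sim F_{/L}*A_N .
\]
Using \eqref{eq:props} again,
\[
\limsup_{n\to\infty}d_n(A,A')\le2W_0(F_{/L},\delta_0)+W_0(A_N,A').
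\]
As $L\to\infty$, the first term vanishes for every $F$. The second vanishes because $\varphi_{A_N}\to\varphi_{A'}$ pointwise. Hence $A\sim A'$.

Both laws have finite variance, and both are centered because $k\ge2$. By Lemma~\ref{lm:resid}, for each fixed $t$,
\begin{equation}\label{eq:cf}
\frac1n\sum_i\big|\E e^{\ii t(P\zeta)_i}-\E e^{\ii t(P\zeta')_i}\big|\le\E\min\{2,|t|\,|P(\zeta-\zeta')|_2\}\to0 .
\end{equation}
Let $s_i=\sum_jP_{ij}^k$, which lies in $[-1,1]$. The $i$-th term on the left equals
\[
\Big|\prod_j\varphi_A(tP_{ij})\Big|\cdot\big|1-e^{\tau c(\ii t)^ks_i}\big| .
\]
The product is the characteristic function of a centered variable whose variance is at most that of $A$. For a small fixed $t>0$, its modulus is therefore at least $\frac12$, and the second factor is at least $\frac12\tau|c|t^k|s_i|$. So \eqref{eq:cf} gives $n^{-1}\sum_i|s_i|\to0$. \qed

\subsection{Proof of Lemma~\ref{lm:power}}

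For even $k$, keep only the diagonal terms and apply Jensen's inequality.

Now let $k\ge3$, and let $\Gamma$ be the matrix with entries $P_{ij}^{k-1}$ and columns $b_1,\dots,b_n$. By the Schur product theorem, $\Gamma$ is positive semidefinite. Each column has $\ell_1$ norm at most $\sum_jP_{ij}^2\le1$, so $\|\Gamma\|_{\mathrm{op}}\le1$. Hence
\[
\sum_{i,j}P_{ij}^k=\tr(P\Gamma)\ge\tr(P\Gamma^2)=\sum_i\|Pb_i\|^2 .
\]
The vector $v=b_i-Pb_i$ belongs to $\X$. The spread property gives $\kappa\|v\|\le\sqrt n\,|v|_1\le n^{-1/2}+\|Pb_i\|$. Therefore
\[
\kappa P_{ii}^{k-1}\le\kappa\|b_i\|\le n^{-1/2}+2\|Pb_i\|,
\]
and so $\kappa^2P_{ii}^{2k-2}\le2/n+8\|Pb_i\|^2$. Average over $i$ and apply Jensen's inequality. \qed

\subsection{Proof of Theorem~\ref{th:law}}

\emph{Step 1: a good event.} For a positive integer $B$, let $\Omega_n$ be the event that $X$ is $\kappa^2$-spread, $B(\nu)\le B$, and
\[
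\max_{j,k\le n}|f_{jk}(y)-\E_Ff_{jk}|\le\tfrac12n^{-1/4},\qquad d_{\mathrm L}(\hat H,F*\nu)\le\tfrac12m^{-1/4}.
\]
We have $f_{jk}(y)=f_{jk}(\epsilon)$, and changing one coordinate changes $f_{jk}$ by at most $1/n$. By McDiarmid's inequality, the first bound fails with probability at most $2n^2e^{-\sqrt n/2}$. Given the observations outside $I$, the held-out residuals are i.i.d.\ with law $F*\nu$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the second bound fails with probability at most $2e^{-\sqrt m/2}$. Assumption~\ref{as:design}(a) gives $B(\nu)\le K\sqrt R+1$. Thus $\liminf\PP(\Omega_n)$ tends to one as $B\to\infty$.

The law $\nu$ is centered. It is a weak limit of centered laws $\mu\in\cD$ with $B(\mu)\le B(\nu)$. To see this, take conditional means on a fine finite partition, which does not increase $\int e^{|t|/B(\nu)}$. Then perturb the atoms and weights to rationals and recenter. On $\Omega_n$, such a $\mu$ and a $G\in\cD$ form a feasible pair once they are close enough to $\nu$ and $F$. Consequently, on $\Omega_n$,
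\begin{equation}\label{eq:good}
B(\hat\nu)\le B,\qquad\max_{j,k\le n}|\E_{\hat F}f_{jk}-\E_Ff_{jk}|\le2n^{-1/4},\qquad d_{\mathrm L}(\hat F*\hat\nu,F*\nu)\le2m^{-1/4}.
\end{equation}

\emph{Step 2: passage to a limit.} It suffices to show, for each fixed $B$, that $W_0(\hat F,F)+W_2(\hat\nu,\nu)\to0$ uniformly on $\Omega_n$. Suppose not. Along a subsequence, choose outcomes in $\Omega_n$ for which this quantity stays above a positive constant. This fixes a deterministic sequence of spread designs and of laws $\hat F,\hat\nu,\nu$.

The laws $\hat\nu$ and $\nu$ have uniformly bounded exponential moments. Along a further subsequence, they converge in $W_2$ to centered laws $\mu_\infty$ and $\nu_\infty$ with finite exponential moments. By \eqref{eq:good}, $\hat F*\hat\nu$ converges weakly to $F*\nu_\infty$. Hence $\hat F$ is tight, and we may assume that it converges weakly to a law $G$. Then
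\begin{equation}\label{eq:conv}
G*\mu_\infty=F*\nu_\infty .
\end{equation}
Given $\delta>0$, choose $G_j,G_k\in\cD$ with $W_0(G_j,G)\le\delta$ and $W_0(G_k,F)\le\delta$. For large $n$, \eqref{eq:props} and \eqref{eq:good} give
\[
d_n(G,F)\le2\delta+\E_{G_j}f_{jk}-\E_{G_k}f_{jk}\le4\delta+W_0(G,\hat F)+2n^{-1/4}.
\]
Thus $G\sim F$ along the subsequence.

\emph{Step 3: cancellation.} By \eqref{eq:props} and \eqref{eq:conv}, $F*\mu_\infty\sim G*\mu_\infty=F*\nu_\infty$. Laws with exponential moments are determined by their cumulants. Theorem~\ref{th:cancel} and Lemma~\ref{lm:power} therefore force $\mu_\infty=\nu_\infty$. The characteristic function of this law is analytic in a strip around the real axis, so its real zeros are isolated. By \eqref{eq:conv} and continuity, $\varphi_G=\varphi_F$. This contradicts the choice of the subsequence.

In the symmetric case, $\nu$ and its approximations in Step 1 can be taken symmetric, and so both limits are symmetric. Their cumulants can first differ only at an even order. For even orders, Lemma~\ref{lm:power} holds for every design, so the spread property is not needed. \qed

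\section{Proofs for Proposition~\ref{prop:examples} and Section~\ref{sec:tuning}}\label{app:C}

\subsection{Proof of Lemma~\ref{lm:stable}}

We work on the event in Assumption~\ref{as:design}(b). Define
\[
\cF(b)=\frac1n\sum_{i=1}^n\{\rho(\epsilon_i-x_i^\top b)-\rho(\epsilon_i)\},\qquad
\tilde\cF(b)=\frac1n\sum_{i\in J}\{\tilde\rho(z_i-x_i^\top b)-\tilde\rho(z_i)\}.
\]
Write $v=Xb$. In each sum, the $i$-th term is at most $|v_i|$ in absolute value.

\emph{Step 1: boundedness.} Let $c_0=\min\{\rho_0(1),\rho_0(-1)\}\in(0,1]$. By convexity, every loss in $\cC$ is at least $c_0(|t|-1)$. Let $S=J^c\cup\{i:|z_i|>A\}$. For $i\notin S$, the $i$-th term of $\tilde\cF$ is at least $c_0|v_i|-(2A+1)$. Hence
\[
\tilde\cF(b)\ge c_0|v|_1-2\sqrt{|S|/n}\,|v|_2-(2A+1).
\]
For a large fixed $A$, we have $\sqrt{|S|/n}\le c_0\kappa^2/4$ with probability tending to one. Then $\tilde\cF(b)\ge\frac12c_0\kappa\|b\|_\Sigma-(2A+1)$, whereas $\tilde\cF(0)=0$. The same argument applies to $\cF$. So there is a constant $B$ such that, with probability tending to one, all minimizers of $\cF$ and $\tilde\cF$ lie in the ball $\{\|b\|_\Sigma\le B\}$. On this ball, $|v|_2\le B/\kappa$.

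\emph{Step 2: the objectives are close.} Fix $\delta>0$ and a new $A>0$. For $b$ in the ball, let $S$ now consist of the indices $i$ such that $i\notin J$, or $|z_i-\epsilon_i|>\delta$, or $|\epsilon_i|>A$, or $|v_i|>A$. Uniformly in $b$,
\[
|S|/n\le\PP(|\epsilon_1|>A)+B^2/(\kappa A)^2+o_P(1).
\]
Splitting the sums according to $S$ gives
\[
|\cF(b)-\tilde\cF(b)|\le2\delta+2\sup_{|t|\le2A}|\rho(t)-\tilde\rho(t)|+2\sqrt{|S|/n}\,B/\kappa .
\]
Since $\delta$ and $A$ are arbitrary, the supremum of $|\cF-\tilde\cF|$ over the ball is $o_P(1)$. The minimizers $h$ of $\cF$ and $\tilde h$ of $\tilde\cF$ thus satisfy $\cF(\tilde h)-\cF(h)=o_P(1)$.

\emph{Step 3: strict convexity.} Let $e=\epsilon-Xh$ and $\tilde e=\epsilon-X\tilde h$. Since $\rho-\rho_0$ is convex and $h$ minimizes $\cF$,
\[
\frac1n\sum_i\Big\{\frac{\rho_0(e_i)+\rho_0(\tilde e_i)}2-\rho_0\Big(\frac{e_i+\tilde e_i}2\Big)\Big\}
\le\frac{\cF(h)+\cF(\tilde h)}2-\cF\Big(\frac{h+\tilde h}2\Big)\le\frac{\cF(\tilde h)-\cF(h)}2 .
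\]
Each summand is nonnegative. By compactness, it exceeds a positive constant $c(A,\delta)$ when $|e_i|,|\tilde e_i|\le A$ and $|e_i-\tilde e_i|\ge\delta$. By Step 1, the fraction of indices with $\max(|e_i|,|\tilde e_i|)>A$ is arbitrarily small for large $A$, with probability tending to one. Hence the fraction $\theta$ of indices with $|e_i-\tilde e_i|\ge\delta$ is $o_P(1)$. Finally,
\[
\kappa\|h-\tilde h\|_\Sigma\le|e-\tilde e|_1\le\delta+2\sqrt\theta\,B/\kappa,
\]
and $\delta$ is arbitrary. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}

(i) After a linear change of variables we may assume that $w_i$ is isotropic. Then $\|\cdot\|_\Sigma$ is a bounded multiple of the Euclidean norm. We use three known facts about log-concave laws.
\begin{itemize}
\item The linear marginals of an isotropic log-concave vector are uniformly sub-exponential \citep{Bor74}. This gives Assumption~\ref{as:design}(a).
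\item When $p/n\to\gamma\in(0,1)$, the matrix with rows $w_i$ has operator norm at most $C\sqrt n$ with probability tending to one \citep{ALPT10}. So there is $C_0$ such that, with probability tending to one, $|a\one+Xb|_2\le C_0$ for all unit vectors $(a,b)$.
\item A log-concave real variable $Y$ satisfies $\PP(|Y|\le t(\E Y^2)^{1/2})\le Ct$ for all $t>0$ \citep{Lat99}.
\end{itemize}
Fix a unit vector $(a,b)$ and let $Y=a+x_1^\top b$. Applying the third fact conditionally on $\lambda_1$ gives $\PP(|Y|\le t)\le C_1t$. Hence $\E e^{-|Y|/t}\le C_1t$, and Markov's inequality gives
\[
\PP(|a\one+Xb|_1\le t)\le(eC_1t)^n .
\]
The unit sphere of $\R^{p+1}$ has a $t/(2C_0)$-net with at most $(1+4C_0/t)^{p+1}$ points. Since $\gamma<1$, the product $(eC_1t)^n(1+4C_0/t)^{p+1}$ tends to zero for a small fixed $t$. Together with the second fact, this shows that $|a\one+Xb|_1\ge t/2$ on the whole sphere, with probability tending to one. This proves Assumption~\ref{as:design}(b).

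(ii) Normalize $\rho$ so that it is $1$-Lipschitz and $\rho(0)=0$. Then $\rho(t)\ge c_0(|t|-1)$ with $c_0=\min\{\rho(1),\rho(-1)\}>0$. Step 1 in the proof of Lemma~\ref{lm:stable} uses nothing more about the loss. With $z=\epsilon$ and $J=I^c$, it gives both bounds. \qed

\subsection{Proof of Theorem~\ref{th:tuning}}

(i) By Proposition~\ref{prop:examples}(ii) and Corollary~\ref{cor:random}, $\hat R(\rho)=\|h(\rho,\epsilon,I^c)\|_\Sigma^2+o_P(1)$. By Lemma~\ref{lm:stable} with $J=I^c$, this equals $R(\rho)+o_P(1)$.

(ii) By (i) and a diagonal argument, if $N_n\to\infty$ slowly enough then
\[
\max_{j\le N_n}|\hat R(\rho^{(j)})-R(\rho^{(j)})|=o_P(1).
\]
Hence $R(\hat\rho)\le\min_{j\le N_n}R(\rho^{(j)})+o_P(1)$. When $X$ has full column rank, the minimizer in \eqref{eq:M} is unique and continuous in $\rho\in\cC$. So we can choose measurably a loss $\rho$ from the dense sequence with $R(\rho)\le\inf_\cC R+1/n$. Let $\tilde\rho$ be its nearest neighbour among $\rho^{(1)},\dots,\rho^{(N_n)}$, for a metric that induces locally uniform convergence. By compactness of $\cC$, the distance between them tends to zero uniformly. Lemma~\ref{lm:stable} gives $R(\tilde\rho)=R(\rho)+o_P(1)$, which proves the claim.

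(iii) Given the data, draw i.i.d.\ pairs $(\epsilon_i^*,\epsilon_i')$ from a coupling of $\hat F$ and $F$ that is optimal for $W_0$. Then $\epsilon'$ is an i.i.d.\ sample from $F$, independent of the data. By Theorem~\ref{th:law}, $n^{-1}\sum_i\min(1,|\epsilon_i^*-\epsilon_i'|)=o_P(1)$.

Let $h^*=h(\rho,\epsilon^*,[n])$ and $h'=h(\rho,\epsilon',[n])$. By equivariance, $h^*=\hb^*-\hb_\rho$. Given the data, $\sqrt n\,h_j^*$ has law $\hat Q_j$ and $\sqrt n\,h_j'$ has law $Q_j$. Lemma~\ref{lm:stable}, applied with $\epsilon'$ in place of $\epsilon$, and the lower bound on $\Sigma$ give $\|h^*-h'\|=o_P(1)$. By the Cauchy--Schwarz inequality,
\[
\frac1p\sum_{j=1}^pW_0(\hat Q_j,Q_j)\le\E\Big[\min\big(1,\sqrt{n/p}\,\|h^*-h'\|\big)\,\Big|\,X,y\Big]=o_P(1).
\]
This completes the proof. \qed

\end{document}
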